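\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Nn}{\textup{(N$_n$)}}
\newcommand{\Nw}{\textup{(N$_\omega$)}}
\newcommand{\PU}{\textup{(U)}}

\begin{document}

\title[Nagata's condition and countable-dimensional spaces]{Nagata's condition for infinite sequences characterizes countable-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54F45, 54E35, 28A15}

\keywords{Special metrics, Countable-dimensional spaces, Covering theorems}


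\begin{abstract}
We determine which metrizable spaces carry a compatible metric $d$ such that, for every point $x$ and every infinite sequence $(y_i)$, one has $d(y_i,y_j)\leq d(x,y_i)$ for some $i\neq j$. Equivalently, $d$ has no infinite family of Besicovitch balls. We prove that these spaces are exactly the countable-dimensional ones. This extends to infinite dimension the metric characterization of dimension due to Nagata and Ostrand, and it shows that the Hilbert cube has no such metric. No separability or completeness is assumed. The metric is built from a second characterization: a metrizable space is countable-dimensional if and only if any sequence of pairs of disjoint closed sets can be separated by Urysohn functions of which, at each point, all but finitely many are locally constant. We deduce that, among separable spaces, countable-dimensionality is also characterized by a point-finite version of the Besicovitch covering theorem, and that this version does not imply the differentiation theorem for measures.
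\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

The dimension of a metrizable space can be read from the way balls overlap, provided the metric is well chosen. The model case is that of ultrametrics, which exist precisely on the spaces of covering dimension zero. Following work of de Groot \cite{dG}, Nagata \cite{N64} and Ostrand \cite{O} found the version for dimension $n$. It is an inequality involving $n+3$ points, and it says that at most $n+1$ closed balls can have a common point if none of them contains the center of another. The same configurations of balls govern the Besicovitch covering theorem and the differentiation of measures (\cite{P}, see also \cite{CKP}, \cite{LR}).

The problem considered here is what becomes of this theorem when the bound $n+1$ is replaced by mere finiteness. Does every metrizable space have a compatible metric in which all such configurations are finite, and if not, which spaces do? Theorem~\ref{thm:main} gives a complete answer: such a metric exists if and only if the space is a countable union of zero-dimensional sets.

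Special metrics on infinite-dimensional spaces have been studied before, see the surveys \cite{HN} and \cite{H02}. The closest results are those of Hattori \cite{H86}. He characterized the strongly countable-dimensional spaces, that is, the countable unions of \emph{closed} finite-dimensional sets, by conditions of the same kind in which the number of points is finite but may vary over the space. Matsumoto \cite{M} obtained metric characterizations of the locally finite-dimensional spaces and of the $\omega_1$-strongly countable-dimensional spaces. The countable-dimensional spaces form a strictly larger class than the one treated by Hattori, already among compact spaces. To the best of our knowledge, no characterization of this class by a special metric was available, and the question above was open even for the Hilbert cube.

\subsection{Nagata's condition} \label{subsection:nagata}
In a metric space $(X,d)$ we write $B(y,r)=\{x\in X;\; d(x,y)\leq r\}$, where $r>0$. The word \emph{ball} refers to such a closed ball together with its center and its radius. A metric on a topological space is \emph{compatible} if it induces the given topology.

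\begin{definition}[Nagata's conditions] \label{def:nagata}
Let $n\geq 0$ be an integer. A metric $d$ on $X$ satisfies \Nn{} if for all $x,y_1,\dots,y_{n+2}\in X$ there are $i\neq j$ such that
\begin{equation} \label{e:nagata}
d(y_i,y_j)\leq d(x,y_i).
\end{equation}
It satisfies \Nw{} if for every $x\in X$ and every infinite sequence $(y_i)_{i\geq1}$ in $X$ there are $i\neq j$ such that \eqref{e:nagata} holds.
\end{definition}

\begin{theorem}[Nagata \cite{N64}, Ostrand \cite{O}] \label{thm:NO}
A metrizable space $X$ has $\dim X\leq n$ if and only if it has a compatible metric satisfying \Nn.
\end{theorem}

We use the following terminology from \cite{LR}, except that we allow infinite families.

\begin{definition}[Family of Besicovitch balls]
Balls $B(y_i,r_i)$, $i\in I$, form a \emph{family of Besicovitch balls} if they have a common point and $y_j\notin B(y_i,r_i)$ whenever $i\neq j$.
\end{definition}

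If $x$ is a common point of such a family, then \eqref{e:nagata} fails for all $i\neq j$. Conversely, suppose that there are at least two points $y_i$ and that \eqref{e:nagata} fails for all $i\neq j$. Then no $y_i$ equals $x$, and the balls $B(y_i,d(x,y_i))$ form a family of Besicovitch balls. Thus \Nn{} says that these families have at most $n+1$ members, and \Nw{} says that they are all finite.

Condition \Nw{} is very sensitive to the metric. By the construction in \cite[Section~8]{LR}, which proves a variant of a statement of Preiss \cite{P}, it can be destroyed by an arbitrarily small bi-Lipschitz perturbation in any space that is not discrete. The topological question is therefore whether \emph{some} compatible metric satisfies it. Note also that the index $i$ on the right of \eqref{e:nagata} matters. In de Groot's condition \cite{dG} the right-hand side is $d(x,y_k)$ for an arbitrary $k$, and the version of that condition for infinite sequences holds in every totally bounded metric space.

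\subsection{Countable-dimensional spaces} \label{subsection:cd}
Throughout, $\dim$ denotes the covering dimension. A metrizable space is \emph{countable-dimensional} if it is the union of countably many subsets $Z_n$ with $\dim Z_n\leq 0$. The Hilbert cube is not countable-dimensional, and there are compact metrizable spaces that are countable-dimensional but not strongly countable-dimensional. See \cite[Chapter~5]{E} for these facts.

Our main result is the following.

\begin{theorem} \label{thm:main}
A metrizable space is countable-dimensional if and only if it has a compatible metric satisfying \Nw.
\end{theorem}

In an arbitrary metric space, consider the points that are not the common point of any infinite family of Besicovitch balls. They form a subspace satisfying \Nw. Moreover, every nonempty open subset of the Hilbert cube, or of an infinite-dimensional Banach space, contains a topological copy of the Hilbert cube. Hence we get the following pointwise statement.

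\begin{corollary} \label{cor:pointwise}
In any metric space, every point outside some countable-dimensional set is the common point of an infinite family of Besicovitch balls. In particular, such points are dense for every compatible metric on the Hilbert cube or on an infinite-dimensional Banach space.
\end{corollary}

The harder half of Theorem~\ref{thm:main} is the construction of the metric. Nagata \cite{N60} showed that in a countable-dimensional space countably many partitions can be placed so that each point lies on finitely many of them. This controls one level set of each of countably many functions. But \Nw{} concerns spheres of all radii, so that all level sets must be controlled at once. We do this through the following property. A function is \emph{locally constant at $x$} if it is constant on some neighborhood of $x$.

\begin{definition}[Property \PU]
A metrizable space $X$ has property \PU{} if, for every sequence $(A_k,B_k)_{k\geq1}$ of pairs of disjoint closed subsets of $X$, there are continuous functions $f_k:X\to[0,1]$ such that $f_k=0$ on $A_k$, $f_k=1$ on $B_k$, and, for each $x\in X$, all but finitely many $f_k$ are locally constant at $x$.
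\end{definition}

\begin{theorem} \label{thm:urysohn}
A metrizable space is countable-dimensional if and only if it has property \PU.
\end{theorem}

The functions $f_k$ are analogues of the Cantor staircase function. The set where $f_k$ varies should be pictured as a Cantor family of partitions. We make two such families cross only inside one of Nagata's partitions, by folding one of them back and forth across it. This is similar in spirit to the Denjoy--Riesz theorem, by which a planar Cantor set lies on an arc. The folds required by different pairs of functions interfere with one another, and we resolve this by giving priority to the smallest index.

Section~\ref{section:preliminaries} collects the facts from dimension theory that we use and states three lemmas. Theorem~\ref{thm:main} and Theorem~\ref{thm:urysohn} are deduced from these lemmas in Section~\ref{section:proofmain}. The lemmas are proved in Sections~\ref{section:twolemmas} and~\ref{section:fold}. Section~\ref{section:covering} contains two consequences for covering and differentiation theorems, Theorem~\ref{thm:covering} and Theorem~\ref{thm:differentiation}.

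\section{Preliminary results} \label{section:preliminaries}

All spaces are metrizable. An indexed family of sets is \emph{locally finite} if each point has a neighborhood that meets the members of the family for only finitely many indices. The distance from a point to the empty set is $+\infty$. We write $\lfloor s\rfloor$ and $\lceil s\rceil$ for the floor and the ceiling of $s\in\R$.

Besides the monotonicity of $\dim$ with respect to subspaces, we use the following results of the Kat\v etov--Morita theory, see \cite[Section~4.1]{E}.

\begin{proposition} \label{prop:dimension}
Let $X$ be a metrizable space and let $n\geq0$.
\begin{enumerate}
\item[(i)] If $X$ has a base of clopen sets that is a countable union of locally finite families, then $\dim X\leq0$.
\item[(ii)] If $X$ has a countable, or a locally finite, cover by closed sets of dimension at most $n$, then $\dim X\leq n$. In particular $\dim X\leq n$ if each point has a neighborhood of dimension at most $n$.
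\item[(iii)] One has $\dim X\leq n$ if and only if $X$ is a union of $n+1$ sets of dimension at most $0$.
\item[(iv)] If $Z\subset X$ has $\dim Z\leq0$ and $A,B\subset X$ are disjoint closed sets, then there are disjoint open sets $U\supset A$ and $V\supset B$ with $Z\subset U\cup V$.
\end{enumerate}
\end{proposition}

The first lemma provides enough balls with centers in a prescribed set. In a separable space its conclusion holds for any metric.

\begin{lemma} \label{lemma:balls}
Let $(X,d)$ satisfy \Nw{} and let $G\subset X$. There are families $\BB_n(G)$, $n\geq1$, of balls with centers in $G$, each locally finite in $X$, with the following property. For every $x\in\overline G$ and every $\varepsilon>0$, some ball of $\BB(G):=\bigcup_n\BB_n(G)$ contains $x$ and has radius less than $\varepsilon$.
\end{lemma}

The second lemma is Nagata's result on point-finite partitions \cite{N60}, in the form that we need.

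\begin{lemma} \label{lemma:zeros}
Let $X$ be countable-dimensional and let $(A_k,B_k)_{k\geq1}$ be pairs of disjoint closed subsets of $X$. There are continuous functions $g_k:X\to[-1,1]$ such that $g_k=-1$ on $A_k$, $g_k=1$ on $B_k$, and the set $\{k;\; g_k(x)=0\}$ is finite for each $x\in X$.
\end{lemma}

The proofs of both lemmas are given in Section~\ref{section:twolemmas}. To state the third one, we introduce the approximations from which the functions in property \PU{} are built.

\begin{definition}[Staircases] \label{def:staircase}
A \emph{staircase of height $N$} on $X$, where $N\geq1$ is an integer, is a continuous function $v:X\to[0,N]$. The height is part of the data. The \emph{transition set} of $v$ is the open set
\[
T(v):=\{x\in X;\; v(x)\notin\Z\}.
\]
A staircase $v'$ \emph{refines} $v$ if its height is $qN$ for some integer $q\geq1$ and
\[
q\lfloor v\rfloor\leq v'\leq q\lceil v\rceil \quad\text{on } X.
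\]
\end{definition}

These inequalities imply $q\lfloor v\rfloor\leq\lfloor v'\rfloor$ and $\lceil v'\rceil\leq q\lceil v\rceil$, so refinement is transitive. If $v'$ has height $N'$ and refines $v$, then
\begin{equation} \label{e:refine}
T(v')\subset T(v),\qquad \frac{v'}{N'}=\frac{v}{N}\ \text{ on } X\setminus T(v),\qquad \Big|\frac{v'}{N'}-\frac vN\Big|\leq\frac1N\ \text{ on } X.
\end{equation}

\begin{definition}[Alternation] \label{def:alternating}
Let $g:X\to\R$ be continuous, let $\delta>0$ and let $E\subset X$. A staircase $v$ is \emph{$(g,\delta)$-alternating on $E$} if, for all $x\in E$ and $m\in\Z$,
\[
|v(x)-m|\leq\tfrac13\quad\Longrightarrow\quad(-1)^m g(x)\leq-\delta .
\]
\end{definition}

In words, within $E$ the function $g$ is negative on the even steps of $v$ and positive on the odd ones. The next lemma triples the number of steps of $v$ and keeps the alternation. The price is a modification of the staircases whose transition sets carry the alternation.

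\begin{lemma} \label{lemma:fold}
Let $g:X\to\R$ be continuous, let $\delta>0$ and let $p\geq0$. Let $v,w_1,\dots,w_p$ be staircases. Let $D_1,\dots,D_p$ be pairwise disjoint closed sets, and let $F_1,\dots,F_p$ be closed sets with $F_i\cap D_i=\emptyset$. Assume that $v$ is $(g,\delta)$-alternating on $D_i\cap T(w_i)$ for each $i$. Then there are staircases $v',w_1',\dots,w_p'$, refining $v,w_1,\dots,w_p$ respectively, such that
\begin{enumerate}
\item[(a)] the height of $v'$ is three times that of $v$, and $\overline{T(v')}\subset T(v)$;
\item[(b)] each $w_i'$ has the same height as $w_i$, and $w_i'=w_i$ on $F_i$;
\item[(c)] $v'$ is $(g,\delta/12)$-alternating on each set $D_i\cap T(w_i')$;
\item[(d)] $|g|<\delta$ on each set $D_i\cap T(w_i')\cap T(v')$.
\end{enumerate}
\end{lemma}

Its proof occupies Section~\ref{section:fold}.

\section{Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:urysohn}} \label{section:proofmain}

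We prove three implications. A space with a metric satisfying \Nw{} is countable-dimensional (Proposition~\ref{prop:necessary}). A countable-dimensional space has property \PU{} (Proposition~\ref{prop:U}). A space with property \PU{} has a compatible metric satisfying \Nw{} (Proposition~\ref{prop:metric}). Together they give both theorems.

\subsection{From the metric to a decomposition}

We shall try to build a family of Besicovitch balls through a given point by adding smaller and smaller balls, each centered outside the previous ones. Infinite families are produced in this way in \cite[Sections~6 and~8]{LR}. Under \Nw{} the procedure must stop, and the points at which it stops with a given list of balls turn out to form a zero-dimensional set.

\begin{proposition} \label{prop:necessary}
If $(X,d)$ satisfies \Nw, then $X$ is countable-dimensional.
\end{proposition}

\begin{proof}
For each $G\subset X$ fix families $\BB_n(G)$ as in Lemma~\ref{lemma:balls}. A \emph{chain of type $(n_1,\dots,n_p)$}, where $p\geq0$, is a sequence of balls $\sigma=(B_1,\dots,B_p)$ with non-increasing radii such that
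\[
B_i\in\BB_{n_i}\big(X\setminus(B_1\cup\dots\cup B_{i-1})\big)\qquad\text{for } i=1,\dots,p.
\]
For such a chain we set
\[
G_\sigma:=X\setminus(B_1\cup\dots\cup B_p),\qquad Y_\sigma:=\overline{G_\sigma}\cap B_1\cap\dots\cap B_p .
\]
For the empty chain both sets equal $X$. Let $Z_\sigma$ be the set of points of $Y_\sigma$ that lie in no $Y_{\sigma'}$, where $\sigma'$ ranges over the chains obtained by appending one ball to $\sigma$.

We first claim that the sets $Z_\sigma$ cover $X$. Suppose that $x$ lies in none of them. Starting from the empty chain, we then obtain an infinite sequence of balls $B(y_i,r_i)$ containing $x$, all of whose initial segments are chains. For $i<j$ we have $y_j\notin B(y_i,r_i)$, so $d(y_i,y_j)>r_i\geq r_j$. This is an infinite family of Besicovitch balls, contrary to \Nw.

Next, we claim that
\begin{equation} \label{e:zerodim}
\dim Z_\sigma\leq0\quad\text{for every chain }\sigma .
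\end{equation}
Let $B\in\BB(G_\sigma)$ have radius at most that of the last ball of $\sigma$, with no restriction if $\sigma$ is empty. Appending $B$ to $\sigma$ gives a chain $\sigma'$. Let $x\in Z_\sigma\cap B$. The point $x$ lies in all the balls of $\sigma'$ but not in $Y_{\sigma'}$, hence $x\notin\overline{G_\sigma\setminus B}$. So there is an open set $O\ni x$ with $O\cap G_\sigma\subset B$. As $B$ is closed, we get
\[
O\cap Z_\sigma\subset O\cap\overline{G_\sigma}\subset B .
\]
Thus $B\cap Z_\sigma$ is clopen in $Z_\sigma$. Since $Z_\sigma\subset\overline{G_\sigma}$, Lemma~\ref{lemma:balls} shows that these clopen sets form a base of $Z_\sigma$, and that this base is a countable union of locally finite families. Now \eqref{e:zerodim} follows from Proposition~\ref{prop:dimension}(i).

It remains to group the sets $Z_\sigma$ into countably many classes. For each type $\tau$, the family of the sets $Y_\sigma$ with $\sigma$ of type $\tau$ is locally finite. This follows by induction on the length of $\tau$, because each $\BB_n(G_\sigma)$ is locally finite and $Y_{\sigma'}\subset Y_\sigma\cap B$ when $\sigma'$ is obtained by appending $B$ to $\sigma$. For $q\geq1$, let $X_{\tau,q}$ be the set of points that belong to some $Z_\sigma$ with $\sigma$ of type $\tau$ and that have a neighborhood meeting $Y_\sigma$ for at most $q$ chains $\sigma$ of type $\tau$. These countably many sets cover $X$.

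By \eqref{e:zerodim}, each point of $X_{\tau,q}$ has a neighborhood in $X_{\tau,q}$ that is a union of $q$ sets of dimension at most $0$. Proposition~\ref{prop:dimension}(iii) and (ii) give $\dim X_{\tau,q}\leq q-1$. Using (iii) once more, we conclude that $X$ is countable-dimensional.
\end{proof}

\subsection{From a decomposition to Urysohn functions}

\begin{proposition} \label{prop:U}
Every countable-dimensional metrizable space has property \PU.
\end{proposition}

\begin{proof}
Let $(A_k,B_k)_{k\geq1}$ be given and let $g_k$ be as in Lemma~\ref{lemma:zeros}. Distances in this proof refer to an arbitrary fixed compatible metric.

\medskip
\noindent\emph{The construction.}
We proceed in rounds $s=1,2,\dots$. During round $s$ we hold staircases $v_1,\dots,v_s$ and positive numbers $\delta_1,\dots,\delta_s$. They change in the course of the construction, but a staircase is only ever replaced by a refinement, so its transition set can only shrink. We also hold closed sets $D_{i,k}$ for $1\leq i<k\leq s$, which never change once they are defined. We maintain the condition
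\begin{equation} \label{e:invariant}
v_k\text{ is $(g_k,\delta_k)$-alternating on }D_{i,k}\cap T(v_i)\qquad(1\leq i<k\leq s).
\end{equation}

Round $s$ begins with the introduction of the index $s$. We set $v_s:=(1+g_s)/2$, of height $1$, and $\delta_s:=1/3$. Then $v_s$ is $(g_s,\delta_s)$-alternating on all of $X$. Using the current staircases, we define for $i<s$
\begin{equation} \label{e:defD}
D_{i,s}:=\big\{x\in\overline{T(v_i)};\; \dist(x,T(v_j))\geq1/s\ \text{ for all } j<i\big\}.
\end{equation}
The sets $D_{1,s},\dots,D_{s-1,s}$ are closed and pairwise disjoint, and \eqref{e:invariant} holds.

The rest of round $s$ consists in performing the following \emph{operation $k$} for $k=1,\dots,s$ in turn. We apply Lemma~\ref{lemma:fold} with $p=k-1$ and
\[
g=g_k,\quad\delta=\delta_k,\quad v=v_k,\quad w_i=v_i,\quad D_i=D_{i,k},\quad F_i=\bigcup_{j<i}\overline{T(v_j)} .
\]
We have $F_i\cap D_i=\emptyset$ by \eqref{e:defD}, since transition sets only shrink. The alternation hypothesis is part of \eqref{e:invariant}. We then replace $v_k$ by $v'$, each $v_i$ with $i<k$ by $w_i'$, and $\delta_k$ by $\delta_k/12$.

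Let us check that operation $k$ preserves \eqref{e:invariant} for each pair $i<l\leq s$. For $l=k$ this is Lemma~\ref{lemma:fold}(c). For $l>k$, neither $v_l$ nor $\delta_l$ has changed, and $T(v_i)$ has not grown. For $l<k$, the number $\delta_l$ has not changed, and by Lemma~\ref{lemma:fold}(b) the function $v_l$ has not changed on $F_l$. The set $F_l$ contains the old $T(v_i)$, which contains the new one. So \eqref{e:invariant} persists in all cases.

\medskip
\noindent\emph{The limit functions.}
Fix $k$. Operation $k$ is performed infinitely often. Hence $\delta_k\to0$, and the height $N_k$ of $v_k$ tends to infinity. By \eqref{e:refine} and transitivity, the successive functions $v_k/N_k$ converge uniformly to a continuous function $f_k:X\to[0,1]$, and at every stage we have
\begin{equation} \label{e:frozen}
f_k=v_k/N_k\quad\text{on }X\setminus T(v_k).
\end{equation}
Applied to the initial staircase $(1+g_k)/2$, this gives $f_k=0$ on $A_k$ and $f_k=1$ on $B_k$.

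Let $S_k$ be the intersection of the sets $T(v_k)$ over all stages. By Lemma~\ref{lemma:fold}(a), it is also the intersection of their closures. If $x\notin S_k$, then at some stage $x\notin\overline{T(v_k)}$. At that stage the continuous function $v_k$ is integer valued near $x$, hence constant near $x$. By \eqref{e:frozen}, $f_k$ is locally constant at $x$.

\medskip
\noindent\emph{Point-finiteness.}
It remains to show that each $x\in X$ lies in only finitely many $S_k$. We may assume that $x$ lies in one of them, and we let $i$ be the least index with $x\in S_i$. For each $j<i$, the point $x$ is outside $\overline{T(v_j)}$ at some stage. So there is $r>0$ such that, from some stage on, $\dist(x,T(v_j))\geq r$ for all $j<i$. Also $x\in T(v_i)$ at every stage. By \eqref{e:defD}, there is $k_0>i$ such that $x\in D_{i,k}$ for all $k\geq k_0$.

Suppose that $k\geq k_0$ and $x\in S_k$. After each performance of operation $k$ we have $x\in D_{i,k}\cap T(v_i)\cap T(v_k)$. By Lemma~\ref{lemma:fold}(d), $|g_k(x)|$ is less than the value of $\delta_k$ used in that operation. These values tend to $0$, so $g_k(x)=0$. By Lemma~\ref{lemma:zeros} this happens for only finitely many $k$.
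\end{proof}

\subsection{From Urysohn functions to the metric}

We use the classical coordinates attached to a $\sigma$-discrete base, as in Kowalsky's embedding into a power of a hedgehog \cite{K}, together with the supremum norm.

\begin{proposition} \label{prop:metric}
If $X$ has property \PU, then it has a compatible metric $d$ satisfying \Nw. If $X$ is separable, $d$ can be chosen totally bounded.
\end{proposition}

\begin{proof}
Fix a compatible metric $\rho$ and a base $\bigcup_{n\geq1}\UU_n$ of open sets such that each $\UU_n$ is discrete. This means that every point has a neighborhood meeting at most one member of $\UU_n$. If $X$ is separable, we take each $\UU_n$ to consist of a single set. Enumerate the pairs of positive integers as $(n_k,l_k)_{k\geq1}$ and set $\VV_k:=\UU_{n_k}$,
\[
A_k:=X\setminus\bigcup_{U\in\VV_k}U,\qquad B_k:=\bigcup_{U\in\VV_k}\{x\in X;\;\dist_\rho(x,X\setminus U)\geq1/l_k\}.
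\]
These are disjoint closed sets. Let $f_k$ be given by property \PU. For a pair $\alpha=(k,U)$ with $U\in\VV_k$, we call $k$ the \emph{level} of $\alpha$, and we let $\varphi_\alpha$ be equal to $2^{-k}f_k$ on $U$ and to $0$ elsewhere. It is continuous, because $\partial U\subset A_k$. We define
\begin{equation} \label{e:defd}
d(x,y):=\sup_\alpha|\varphi_\alpha(x)-\varphi_\alpha(y)| .
\end{equation}
At a given point, at most one $\varphi_\alpha$ of level $k$ is nonzero, and its value is at most $2^{-k}$. Hence the supremum is attained.

We check that $d$ is a compatible metric. Near a given point $x$, all but at most one of the functions $\varphi_\alpha$ of level $k$ vanish identically. Together with the bound $2^{-k}$, this shows that $d(x,y)\to0$ as $y\to x$. Conversely, given a basic open set $U\ni x$, choose $k$ with $U\in\VV_k$ and $\dist_\rho(x,X\setminus U)\geq1/l_k$. Then $\varphi_{(k,U)}(x)=2^{-k}$, so $d(x,y)<2^{-k}$ implies $y\in U$. Thus $d$ is a metric and induces the topology of $X$. In the separable case $(X,d)$ is isometric to a subset of the compact space $\prod_k[0,2^{-k}]$ with the supremum metric, so it is totally bounded.

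Assume now that \Nw{} fails. There are then $x$ and $(y_i)_{i\geq1}$ such that the numbers $r_i:=d(x,y_i)$ are positive and
\begin{equation} \label{e:violation}
d(y_i,y_j)>\max(r_i,r_j)\qquad\text{for all }i<j .
\end{equation}
For $i<j$, choose $\alpha(i,j)$ attaining the supremum in \eqref{e:defd} for the pair $y_i,y_j$. By \eqref{e:violation},
\begin{equation} \label{e:between}
\varphi_\alpha(x)\text{ lies strictly between }\varphi_\alpha(y_i)\text{ and }\varphi_\alpha(y_j)\quad\text{for }\alpha=\alpha(i,j).
\end{equation}
Among three real numbers, two lie weakly on the same side of a given one. So there are no $i<j<l$ with $\alpha(i,j)=\alpha(i,l)=\alpha(j,l)$. By Ramsey's theorem, we reach a contradiction if we find a subsequence of $(y_i)$ along which $\alpha(i,j)$ takes only finitely many values.

Since $\varphi_\alpha\geq0$, \eqref{e:between} shows that $\alpha(i,j)$ belongs to
\[
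I:=\{\alpha;\;\varphi_\alpha(x)>0\},
\]
a set with at most one element of each level. For $r>0$, let $I(r)$ be the finite set of those $\alpha\in I$ whose level $k$ satisfies $2^{-k}>r$. By \eqref{e:violation} we have $\alpha(i,j)\in I(r_i)$. If $r_i$ does not tend to $0$, any subsequence along which $r_i$ is bounded away from $0$ does the job.

Suppose that $r_i\to0$, so that $y_i\to x$. Let $J$ be the set of those $\alpha\in I$ for which $\varphi_\alpha$ is not locally constant at $x$. If $(k,U)\in J$, then $x\in U$, and so $f_k$ is not locally constant at $x$. Hence $J$ is finite. Fix $i$. For all large $j$ we have $\varphi_\alpha(y_j)=\varphi_\alpha(x)$ for every $\alpha$ in the finite set $I(r_i)\setminus J$, and then $\alpha(i,j)\in J$ by \eqref{e:between}. We can therefore choose inductively a subsequence along which every $\alpha(i,j)$ lies in $J$. This gives the contradiction.
\end{proof}

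\section{Proof of Lemma~\ref{lemma:balls} and of Lemma~\ref{lemma:zeros}} \label{section:twolemmas}

\subsection{Proof of Lemma~\ref{lemma:balls}}

For each integer $m\geq1$, let $C_m$ be a maximal subset of $\overline G$ whose distinct points are at distance at least $1/m$. By maximality, each $x\in\overline G$ satisfies $d(x,c)<1/m$ for some $c\in C_m$. On the other hand,
\begin{equation} \label{e:finitenet}
\{c\in C_m;\; d(x,c)<1/m\}\quad\text{is finite for every }x\in X .
\end{equation}
Indeed, distinct points $c,c'$ of this set satisfy $d(c,c')\geq1/m>d(x,c)$, so \eqref{e:finitenet} follows from \Nw.

For each integer $l>2m$ and each $c\in C_m$, choose $y_{c,l}\in G$ with $d(c,y_{c,l})<1/l$, and set
\[
\BB_{m,l}:=\Big\{B\Big(y_{c,l},\frac1m-\frac2l\Big);\; c\in C_m\Big\}.
\]
If the ball associated with $c$ meets $B(x,1/l)$, then $d(x,c)<1/m$. By \eqref{e:finitenet}, $\BB_{m,l}$ is locally finite in $X$.

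Let $x\in\overline G$ and $\varepsilon>0$. Take $m>1/\varepsilon$ and $c\in C_m$ with $d(x,c)<1/m$. For large $l$ we have
\[
d(x,y_{c,l})<d(x,c)+\frac1l\leq\frac1m-\frac2l .
\]
So $x$ lies in a ball of $\BB_{m,l}$, whose radius is less than $\varepsilon$. Any enumeration of the families $\BB_{m,l}$ has the required properties. \qed

\subsection{Proof of Lemma~\ref{lemma:zeros}}

The argument is classical (\cite{N60}, \cite[Chapter~5]{E}), and we recall it because it is short. Write $X=\bigcup_{n\geq0}Z_n$ with $\dim Z_n\leq0$. We choose the functions one at a time, in such a way that at most $n$ of them vanish at any point of $Z_n$.

Suppose that $g_1,\dots,g_{k-1}$ have been chosen, and let $\nu(x)$ be the number of those that vanish at $x$. Each set $\{\nu\geq n\}$ is closed, so each set $\{\nu=n\}$ is an $F_\sigma$. Set
\[
W:=\bigcup_{n\geq0}\big(Z_n\cap\{\nu=n\}\big).
\]
The set $W\cap\{\nu=n\}$ is an $F_\sigma$ in $W$ and is contained in $Z_n$. Hence $\dim W\leq0$ by Proposition~\ref{prop:dimension}(ii). By Proposition~\ref{prop:dimension}(iv), there are disjoint open sets $U\supset A_k$ and $V\supset B_k$ such that $L:=X\setminus(U\cup V)$ misses $W$.

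Take a continuous function $h:X\to[0,1]$ that vanishes exactly on $L$ and equals $1$ on $A_k\cup B_k$. Set $g_k:=-h$ on $U\cup L$ and $g_k:=h$ on $V\cup L$. This function is continuous and has the required values on $A_k$ and $B_k$. It does not vanish at any point $x\in Z_n$ with $\nu(x)=n$, so the induction continues. \qed

\section{Proof of Lemma~\ref{lemma:fold}} \label{section:fold}

The idea is to confine the transition set of $w_i'$, within $D_i$, to a thin zigzag along which $g$ changes sign three times. The three new steps of $v'$ are then read from the position along the zigzag.

Let $\gamma:[0,1]\to[-2,2]$ be affine on each interval $[j/5,(j+1)/5]$, with
\[
\gamma(0)=-2,\quad\gamma(\tfrac15)=-\tfrac12,\quad\gamma(\tfrac25)=\tfrac12,\quad\gamma(\tfrac35)=-\tfrac12,\quad\gamma(\tfrac45)=\tfrac12,\quad\gamma(1)=2 .
\]
For $a<b$ we write $[s]_a^b:=\min(\max(s,a),b)$. We set
\[
\eta(u):=[5u-1]_0^3\quad\text{for }u\in[0,1],\qquad t(x):=[g(x)/\delta]_{-1}^{1}\quad\text{for }x\in X .
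\]

\begin{lemma} \label{lemma:zigzag}
Let $x\in X$ and $u\in[0,1]$ satisfy $|\gamma(u)-t(x)|\leq1/12$. Then $1/10<u<9/10$, and the following hold.
\begin{enumerate}
\item[(i)] If $g(x)\leq-\delta$, then $\eta(u)=0$. If $g(x)\geq\delta$, then $\eta(u)=3$.
\item[(ii)] If $n\in\Z$ and $|\eta(u)-n|\leq1/3$, then $(-1)^ng(x)\leq-\delta/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\gamma(u)|\leq13/12$, whereas $|\gamma|\geq5/4$ on $[0,1/10]\cup[9/10,1]$. This gives the first assertion.

If $g(x)\leq-\delta$, then $t(x)=-1$ and $\gamma(u)<-1/2$. So $u<1/5$ and $\eta(u)=0$. The case $g(x)\geq\delta$ is symmetric. This proves (i).

For (ii), we first check that $(-1)^n\gamma(u)\leq-1/6$. If $u<1/5$, then $n=0$ and $\gamma(u)\leq-1/2$. If $u>4/5$, then $n=3$ and $\gamma(u)\geq1/2$. In the remaining case,
\[
(-1)^n\gamma(u)=-\tfrac12+|\eta(u)-n|\leq-\tfrac16 .
\]
It follows that $(-1)^nt(x)\leq-1/12$, and hence $(-1)^ng(x)\leq-\delta/12$.
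\end{proof}

\noindent\textbf{\textit{Proof of Lemma~\ref{lemma:fold}.}}
We begin with the staircases $w_i'$. For $u\in[0,1]$ and $\theta\in[-1,1]$, set
\[
\Phi(u,\theta):=\big[\tfrac12+6(\gamma(u)-\theta)\big]_0^1 .
\]
Since $\Phi(0,\theta)=0$ and $\Phi(1,\theta)=1$, the function $(s,\theta)\mapsto\lfloor s\rfloor+\Phi(s-\lfloor s\rfloor,\theta)$ is continuous on $\R\times[-1,1]$. We set $u_i:=w_i-\lfloor w_i\rfloor$ and
\[
\widetilde w_i(x):=\lfloor w_i(x)\rfloor+\Phi(u_i(x),t(x)).
\]
Then $\widetilde w_i$ is continuous and $\lfloor w_i\rfloor\leq\widetilde w_i\leq\lceil w_i\rceil$. Choose a continuous function $\chi_i:X\to[0,1]$ equal to $1$ on $D_i$ and to $0$ on $F_i$, and define
\[
w_i':=\chi_i\,\widetilde w_i+(1-\chi_i)\,w_i .
\]
This function also lies between $\lfloor w_i\rfloor$ and $\lceil w_i\rceil$. It is thus a refinement of $w_i$ of the same height, and (b) holds.

Next, we set
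\[
E_i:=\{x\in D_i;\;|\gamma(u_i(x))-t(x)|\leq1/12\}.
\]
By Lemma~\ref{lemma:zigzag}, $E_i$ is contained in the closed set $\{\dist(w_i,\Z)\geq1/10\}$, on which $u_i$ is continuous. Hence $E_i$ is closed and contained in $T(w_i)$. On $D_i$ we have $w_i'=\widetilde w_i$, and $\widetilde w_i(x)$ is an integer unless $|\gamma(u_i(x))-t(x)|<1/12$. Therefore
\begin{equation} \label{e:sandwich}
D_i\cap T(w_i')\subset E_i\subset D_i\cap T(w_i).
\end{equation}
The closed sets $E_1,\dots,E_p$ are pairwise disjoint. So we obtain a continuous function $h:E\to[0,3]$ on their union $E$ by setting $h:=\eta\circ u_i$ on $E_i$. By \eqref{e:sandwich}, $v$ is $(g,\delta)$-alternating on $E$. Lemma~\ref{lemma:zigzag}(i) then gives, for $x\in E$ and $m\in\Z$,
\begin{equation} \label{e:ends}
|v(x)-m|\leq\tfrac13\quad\Longrightarrow\quad h(x)=\begin{cases}0&\text{if $m$ is even,}\\3&\text{if $m$ is odd.}\end{cases}
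\end{equation}

We now define $v'$. Let $N$ be the height of $v$, and let $X_m:=\{m\leq v\leq m+1\}$ for $m=0,\dots,N-1$. On a closed subset of $X_m$ we prescribe
\begin{equation} \label{e:defv}
v':=\begin{cases}
3m&\text{on }X_m\cap\{v\leq m+\frac13\},\\
3m+3&\text{on }X_m\cap\{v\geq m+\frac23\},\\
3m+h&\text{on }X_m\cap E,\text{ if $m$ is even},\\
3m+3-h&\text{on }X_m\cap E,\text{ if $m$ is odd}.
\end{cases}
\end{equation}
By \eqref{e:ends}, applied with $m$ and with $m+1$, these prescriptions agree where they overlap. They are given on finitely many closed sets, so they define a continuous function. By the Tietze theorem it extends to a continuous function $X_m\to[3m,3m+3]$. The extensions on $X_{m-1}$ and $X_m$ both equal $3m$ on $X_{m-1}\cap X_m=\{v=m\}$. Hence they combine into a staircase $v'$ of height $3N$, and $3\lfloor v\rfloor\leq v'\leq3\lceil v\rceil$. Moreover $T(v')$ is contained in the closed set $\{\dist(v,\Z)\geq1/3\}$, which is contained in $T(v)$. This proves (a).

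Finally, let $x\in D_i\cap T(w_i')$ and choose $m$ with $x\in X_m$. By \eqref{e:sandwich} we have $x\in E_i$. So \eqref{e:defv} gives $v'(x)=a\pm h(x)$, where $a$ is whichever of $3m$ and $3m+3$ is even.

If $|v'(x)-n|\leq1/3$ with $n\in\Z$, then $|h(x)-n'|\leq1/3$ for $n'=\pm(n-a)$, which has the same parity as $n$. Lemma~\ref{lemma:zigzag}(ii) yields $(-1)^ng(x)\leq-\delta/12$, and (c) follows. If $x\in T(v')$, then $h(x)\notin\{0,3\}$. Lemma~\ref{lemma:zigzag}(i) yields $|g(x)|<\delta$, and (d) follows. \qed

\section{Two consequences for covering and differentiation theorems} \label{section:covering}

The Besicovitch covering theorem extracts from a centered cover a subcover of bounded multiplicity. In this section we consider the version in which the multiplicity is only required to be finite at each point. We determine the separable spaces on which it can be achieved, and we show that it is too weak for the differentiation of measures.

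\subsection{Point-finite subcovers}

\begin{definition}[Point-finite covering property]
A metric space has the \emph{point-finite covering property} if the following holds for every bounded set $A$ and every function $r:A\to(0,\infty)$. There is $A'\subset A$ such that the balls $B(a,r(a))$, $a\in A'$, cover $A$, and each point of the space lies in only finitely many of them.
\end{definition}

\begin{theorem} \label{thm:covering}
A separable metrizable space is countable-dimensional if and only if it has a compatible metric with the point-finite covering property.
\end{theorem}

\begin{proof}
Suppose that $d$ has the point-finite covering property. We claim that $\min(d,1)$ satisfies \Nw. Otherwise there are $x$ and $(y_i)_{i\geq1}$ with $0<d(x,y_i)<1$ and $d(y_i,y_j)>d(x,y_i)$ for all $i\neq j$. The set $A=\{y_i;\;i\geq1\}$ is bounded. All the balls $B(y_i,d(x,y_i))$ are needed to cover it, and all of them contain $x$. This contradiction proves the claim, and the space is countable-dimensional by Proposition~\ref{prop:necessary}.

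Conversely, let $X$ be separable and countable-dimensional. By Propositions~\ref{prop:U} and~\ref{prop:metric}, it has a compatible totally bounded metric $d$ satisfying \Nw, and $d\leq1$ by \eqref{e:defd}. Let $A$ and $r$ be given. If some $r(a)\geq1$, one ball covers $A$. Otherwise $A$ is the union of the sets
\[
A_m:=\{a\in A;\;2^{-m-1}\leq r(a)<2^{-m}\},\qquad m\geq0 .
\]
For $m=0,1,\dots$ in turn, we select points of $A_m$ one at a time, each outside the balls of all previously selected points, for as long as this is possible. The points selected in $A_m$ are at mutual distance greater than $2^{-m-1}$, so there are finitely many of them. The selected balls cover $A$.

Suppose that some point lies in infinitely many selected balls. It then lies in balls $B(a_i,r(a_i))$ with $a_i\in A_{m_i}$ and $m_1<m_2<\cdots$. For $i<j$ we have $d(a_i,a_j)>r(a_i)>r(a_j)$. These balls form an infinite family of Besicovitch balls, contrary to \Nw.
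\end{proof}

\subsection{Differentiation of measures}

We say that the \emph{differentiation theorem} holds for a Borel measure $\mu$ on a metric space if, for every $f\in L^1(\mu)$, the $\mu$-average of $f$ over $B(x,r)$ tends to $f(x)$ as $r\to0$ for $\mu$-almost every $x$. We use the following half of a theorem of Preiss \cite{P}. Suppose that the differentiation theorem holds for all locally finite Borel measures on a complete separable metric space. Then the space is a countable union of sets $M_n$ for which there are $s_n>0$ and an integer $q_n\geq1$ with the following property: every finite family of Besicovitch balls with centers in $M_n$ and radii less than $s_n$ has at most $q_n$ members.

\begin{theorem} \label{thm:differentiation}
There is a compact metric space $X$ with the point-finite covering property such that, for every compatible metric on $X$, the differentiation theorem fails for some finite Borel measure.
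\end{theorem}

\begin{proof}
Let $X$ be a compact metrizable space that is countable-dimensional but not strongly countable-dimensional \cite[Chapter~5]{E}. By Theorem~\ref{thm:covering}, it has a compatible metric with the point-finite covering property.

Let $d$ be any compatible metric, and suppose that the differentiation theorem holds for all finite Borel measures on $(X,d)$. Locally finite measures on $X$ are finite, so we get $M_n$, $s_n$ and $q_n$ as above. We claim that the metric $\min(d,s_n)$ on $\overline{M_n}$ satisfies \textup{(N$_{q_n}$)}. Otherwise there are points $x,y_1,\dots,y_{q_n+2}$ in $\overline{M_n}$ such that
\[
0<d(x,y_i)<s_n\quad\text{and}\quad d(y_i,y_j)>d(x,y_i)\qquad\text{for all }i\neq j .
\]
These strict inequalities persist when each $y_i$ is moved to a nearby point of $M_n$. The balls $B(y_i,d(x,y_i))$ then contradict the choice of $q_n$. This passage to the closure is standard, see \cite{CKP}.

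By Theorem~\ref{thm:NO}, each $\overline{M_n}$ is finite-dimensional. So $X$ is strongly countable-dimensional, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKP} B.~Collins, S.~Kumari and V.~G.~Pestov, \emph{Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension}, ESAIM Probab. Stat. \textbf{24} (2020), 914--934; arXiv:2003.00894.

\bibitem{E} R.~Engelking, \emph{Theory of dimensions, finite and infinite}, Sigma Series in Pure Mathematics, vol.~10, Heldermann, Lemgo, 1995.

\bibitem{dG} J.~de Groot, \emph{On a metric that characterizes dimension}, Canad. J. Math. \textbf{9} (1957), 511--514.

\bibitem{H86} Y.~Hattori, \emph{On special metrics characterizing topological properties}, Fund. Math. \textbf{126} (1986), 133--145.

\bibitem{H02} Y.~Hattori, \emph{Special metrics}, Proceedings of the Ninth Prague Topological Symposium (2001), Topology Atlas, Toronto, 2002, pp.~155--164; arXiv:math/0204130.

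\bibitem{HN} Y.~Hattori and J.~Nagata, \emph{Special metrics}, Recent progress in general topology, North-Holland, Amsterdam, 1992, pp.~353--367.

\bibitem{K} H.-J.~Kowalsky, \emph{Einbettung metrischer R\"aume}, Arch. Math. \textbf{8} (1957), 336--339.

\bibitem{LR} E.~Le Donne and S.~Rigot, \emph{Besicovitch Covering Property for homogeneous distances on the Heisenberg groups}, J. Eur. Math. Soc. \textbf{19} (2017), 1589--1617. Section numbers refer to arXiv:1406.1484.

\bibitem{M} M.~Matsumoto, \emph{On special metrics characterizing $\omega_1$-strongly countable-dimensional spaces}, RIMS K\^oky\^uroku \textbf{1578} (2008), 4--10.

\bibitem{N60} J.~Nagata, \emph{On the countable sum of zero-dimensional metric spaces}, Fund. Math. \textbf{48} (1960), 1--14.

\bibitem{N64} J.~Nagata, \emph{On a special metric and dimension}, Fund. Math. \textbf{55} (1964), 181--194.

\bibitem{O} P.~A.~Ostrand, \emph{A conjecture of J.~Nagata on dimension and metrization}, Bull. Amer. Math. Soc. \textbf{71} (1965), 623--625.

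\bibitem{P} D.~Preiss, \emph{Dimension of metrics and differentiation of measures}, General topology and its relations to modern analysis and algebra V (Prague, 1981), Heldermann, Berlin, 1983, pp.~565--568.

\end{thebibliography}

\end{document}
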